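\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amsfonts,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\rk}{\mathrm{rk}}
\newcommand*{\ev}{\mathrm{ev}}
\newcommand*{\ol}[1]{\overline{#1}}

\title{Edge-reflection positivity of weighted graph homomorphisms\\ by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G.~Regts [Edge-reflection positivity and weighted graph homomorphisms, {\sl Journal of Combinatorial Theory, Series A} {\bf 129} (2015) 80--92] used geometric invariant theory to determine the weighted graphs whose homomorphism function comes from a real edge-coloring model.
We give a short proof of his theorem, for arbitrary complex weights, that needs only polynomial interpolation and the spectral theorem.
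The proof is constructive: when no real model exists, it produces a violated inequality of edge-reflection positivity.
\end{abstract}

\section{Introduction}\label{sec:intro}
De la Harpe and Jones \cite{HJ} brought two families of graph invariants from statistical mechanics to graph theory, the partition functions of vertex-coloring models and those of edge-coloring models.
The former count homomorphisms into weighted graphs.
Szegedy \cite{Sz} turned each vertex-coloring model into a complex edge-coloring model with the same partition function, and asked when a real edge-coloring model can be found.

Regts \cite{R} gave a complete answer: in suitable coordinates, either Szegedy's model is already real, or no real model exists.
His proof constructs an orthogonal transformation from Szegedy's model to any given real model.
For this it uses the description of the invariants of the orthogonal group by graphs, the uniqueness of the closed orbit in a fiber of the quotient map, a closed orbit theorem of Draisma and Regts \cite{DR}, a theorem of Kempf and Ness \cite{KN}, and a Noetherianity argument.
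Transformations between general families of tensors with equal partition functions were later obtained by Young \cite{Y} and by Cai and Young \cite{CY}, again with the help of invariant theory.

In this paper we prove Regts's theorem without constructing a transformation between the two models.
Graphs with half edges, called fragments, define tensors in Szegedy's model.
If a real model exists, then every real linear combination $t$ of these tensors satisfies $(t,t)\geq 0$ for the standard \emph{bilinear} form.
We show that the difference between Szegedy's model and its complex conjugate is, in each degree, such a combination.
This difference is purely imaginary, so $(t,t)=-\|t\|^2$, and it has to vanish.

The tools are old, and our contribution is to use them to express the conjugate model with real coefficients.
Applying a polynomial to a matrix of edge weights, entrywise or as a matrix, is how Lov\'asz and Szegedy \cite[Section 4.1]{LS} construct contractors and connectors.
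Cai and Govorov \cite{CG} showed that interpolation also copes with complex vertex weights, whose sums may cancel.
The complex span of the tensors of fragments was studied in \cite{DR}.
No result of these papers is assumed below.

The paper is arranged as follows.
Section \ref{sec:prelim} contains the definitions and the statement of the theorem.
In Section \ref{sec:edge-ref} we recall edge-reflection positivity, and we illustrate the method by writing down violated inequalities for simple graphs, which were asked for in \cite[Section 3.2]{R}.
The theorem is proved in Section \ref{sec:proof}.

\section{Vertex and edge-coloring models}\label{sec:prelim}
We first define the two kinds of models, then recall Szegedy's construction, and finally state the theorem.

Graphs may have loops and multiple edges, and $[n]:=\{1,\ldots,n\}$.
For a matrix $U$ we write $\ol U$, $U^T$ and $U^*=\ol U^T$ for its conjugate, transpose and conjugate transpose.
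We put $O_k(\C):=\{g\in\C^{k\times k}\mid g^Tg=I\}$.
A tensor $t\in(\C^k)^{\otimes d}$ has entries $t(c)$ for $c\in[k]^d$, and $(t,t'):=\sum_c t(c)t'(c)$.
We allow $d=0$, in which case $t$ is a scalar, and also $k=0$.

An \emph{$n$-color vertex-coloring model} $(a,B)$ consists of nonzero complex numbers $a_1,\ldots,a_n$ and a symmetric matrix $B\in\C^{n\times n}$.
We take $n\geq1$, since for $n=0$ there is nothing to prove.
The model is \emph{twin free} if the rows of $B$ are pairwise distinct.
Its \emph{partition function} assigns to a graph $G=(V,E)$ the number
\[
p_{a,B}(G):=\sum_{\phi:V\to[n]}\ \prod_{v\in V}a_{\phi(v)}\prod_{vw\in E}B_{\phi(v),\phi(w)}.
\]
A \emph{$k$-color edge-coloring model} is a linear map $h:\C[x_1,\ldots,x_k]\to\C$.
It is \emph{real} if its values on monomials are real.
Its \emph{partition function} is
\[
p_h(G):=\sum_{\psi:E\to[k]}\ \prod_{v\in V}h\Big(\prod_{e\in\delta(v)}x_{\psi(e)}\Big),
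\]
where $\delta(v)$ lists the edges at $v$, each loop twice.
An isolated vertex thus contributes a factor $h(1)$.
For $u\in\C^k$, the model $\ev_u$ sends a polynomial to its value at $u$.
Throughout, $u_1,\ldots,u_n$ are the columns of the matrix called $U$.

\begin{lemma}[Szegedy \cite{Sz}]\label{lem:szegedy}
If $B=U^TU$ with $U\in\C^{k\times n}$, and $h=\sum_{i=1}^n a_i\ev_{u_i}$, then $p_h=p_{a,B}$.
\end{lemma}
\begin{proof}
Substitute the definition of $h$, and let $\phi(v)$ be the index of the term chosen at $v$. This gives
\[
p_h(G)=\sum_{\phi:V\to[n]}\ \prod_{v\in V}a_{\phi(v)}\prod_{vw\in E}\ \sum_{c=1}^k u_{\phi(v)}(c)\,u_{\phi(w)}(c),
\]
and the innermost sum equals $B_{\phi(v),\phi(w)}$.
\end{proof}

Here is the result that we shall prove.

\begin{theorem}[Regts \cite{R}]\label{thm:main}
Suppose that the $n$-color vertex-coloring model $(a,B)$ is twin free, and that $B=U^TU$ with $U\in\C^{k\times n}$ and $k=\rk(B)$.
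Then $gU(gU)^*$ is a real matrix for some $g\in O_k(\C)$.
Whenever $g\in O_k(\C)$ has this property, the following three conditions are equivalent:
\begin{enumerate}
\item[(i)] $p_{a,B}=p_y$ for some real edge-coloring model $y$, with any number of colors;
\item[(ii)] complex conjugation maps the set $\big\{\binom{gu_i}{a_i}\mid i\in[n]\big\}$ to itself;
\item[(iii)] the model $\sum_{i=1}^n a_i\ev_{gu_i}$ is real.
\end{enumerate}
\end{theorem}

\section{Edge-reflection positivity and simple graphs}\label{sec:edge-ref}
This section describes the inequalities satisfied by real edge-coloring models.
Only its first part is used in the proof of Theorem \ref{thm:main}.

\subsection{Fragments and their tensors}
By a \emph{$d$-fragment} we mean a graph $F$ together with a list $v_1,\ldots,v_d$ of its vertices, repetitions allowed.
One should think of a half edge attached at each $v_s$.
(Half edges that meet no vertex will not be needed.)
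If $H$ is a $d$-fragment with list $w_1,\ldots,w_d$, then $F*H$ is the graph obtained from the disjoint union of $F$ and $H$ by adding the edges $v_1w_1,\ldots,v_dw_d$.
A \emph{real combination} is a finite formal sum $X=\sum_F\lambda_FF$ of $d$-fragments with $\lambda_F\in\R$.
For a graph invariant $p$ we put $p(X*X):=\sum_{F,H}\lambda_F\lambda_H\,p(F*H)$.
The next lemma is the easy direction of Szegedy's characterization of real models by \emph{edge-reflection positivity}.

\begin{lemma}[Szegedy \cite{Sz}]\label{lem:positive}
If $y$ is a real edge-coloring model, then $p_y(X*X)\geq0$ for every real combination $X$.
\end{lemma}
\begin{proof}
Say $y$ has $l$ colors. For $c\in[l]^d$ consider the real number
\[
y_F(c):=\sum_{\psi:E(F)\to[l]}\ \prod_{v\in V(F)}y\Big(\prod_{e\in\delta(v)}x_{\psi(e)}\prod_{s:\,v_s=v}x_{c_s}\Big).
\]
Sorting the edge colorings of $F*H$ by the colors of the $d$ new edges, we get $p_y(F*H)=\sum_cy_F(c)y_H(c)$.
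Hence $p_y(X*X)=\sum_c\big(\sum_F\lambda_Fy_F(c)\big)^2\geq 0$.
\end{proof}

Now let $(a,B)$ be a vertex-coloring model with $B=U^TU$.
To a $d$-fragment $F$ we attach the tensor
\begin{equation}\label{eq:tensor}
t_F:=\sum_{\phi:V(F)\to[n]}\ \prod_{v\in V(F)}a_{\phi(v)}\prod_{vw\in E(F)}B_{\phi(v),\phi(w)}\cdot u_{\phi(v_1)}\otimes\cdots\otimes u_{\phi(v_d)},
\end{equation}
and we put $t_X:=\sum_F\lambda_Ft_F$.
From $(u_i,u_j)=B_{ij}$ we get $(t_F,t_H)=p_{a,B}(F*H)$, and so
\begin{equation}\label{eq:glue}
(t_X,t_X)=p_{a,B}(X*X).
\end{equation}

\subsection{Explicit inequalities for simple graphs}
Let $G$ be a simple graph on $[n]$ with adjacency matrix $A$.
The homomorphism function $\hom(\cdot,G)$ is $p_{a,A}$ with all $a_i=1$.
Choose a real polynomial $q(z)=\sum_mq_mz^m$ that takes the value $1$ at the positive eigenvalues of $A$ and $-1$ at the negative ones.
Let $T(m_1,\ldots,m_d)$ be the tree made of $d$ paths, with $m_1,\ldots,m_d\geq0$ edges, that start at a common center.
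It becomes a $d$-fragment by taking for $v_s$ the far end of the $s$th path.
Define
\[
X_d:=T(0,\ldots,0)-\sum_{m_1,\ldots,m_d}q_{m_1}\cdots q_{m_d}\,T(m_1,\ldots,m_d).
\]

\begin{prop}\label{prop:simple}
Let $P$ be the positive semidefinite square root of $A^2$. For all $d\geq1$,
\[
\hom(X_d*X_d,G)=2\sum_{i,j}\big((A_{ij})^d-(P_{ij})^d\big).
\]
This number is negative for some $d<2n$, unless $\hom(\cdot,G)=p_y$ for a real model $y$.
\end{prop}
\begin{proof}
Write $A=\sum_s\lambda_sw_sw_s^T$ with $\lambda_s\neq0$ and real orthonormal vectors $w_s$, and let $U$ have the rows $\sqrt{\lambda_s}\,w_s^T$.
Then $U^TU=A$, $U^T\ol U=P$ and $Uq(A)=\ol U$.
The last identity gives $t_{X_d}=\sum_i\big(u_i^{\otimes d}-\ol{u_i}^{\otimes d}\big)$, and the formula follows from \eqref{eq:glue}.

As $t_{X_d}$ is purely imaginary, $(t_{X_d},t_{X_d})$ is negative unless $t_{X_d}=0$.
If $t_{X_d}=0$ for $1\leq d<2n$, then $\sum_i(\ev_{u_i}-\ev_{\ol{u_i}})$ vanishes on all polynomials of degree less than $2n$.
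These polynomials interpolate every function on $2n$ points, so it vanishes identically.
Then $\sum_i\ev_{u_i}$ is real, and Lemma \ref{lem:szegedy} applies.
\end{proof}

For the triangle, for instance, we can take $q(z)=(2z-1)/3$, and we find $\hom(X_3*X_3,K_3)=-8/3$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We prove four short lemmas and then deduce the theorem.
The first provides the matrix $g$.
The matrix $M$ in its proof is the geometric mean of $S^{-1}$ and $\ol S$ (cf.\ \cite[Chapter 4]{Bh}).

\begin{lemma}\label{lem:g}
If $U\in\C^{k\times n}$ has rank $k$, then $gU(gU)^*$ is real for some $g\in O_k(\C)$.
\end{lemma}
\begin{proof}
The Hermitian matrices $S:=UU^*$ and $\ol S$ are positive definite.
The equation $MSM=\ol S$ is equivalent to $(S^{1/2}MS^{1/2})^2=S^{1/2}\,\ol S\,S^{1/2}$, so it has exactly one positive definite solution $M$.
Conjugating the equation shows that $\ol M^{-1}$ is a solution too, whence $\ol M=M^{-1}$.
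Taking positive definite square roots, we see that $g:=M^{1/2}$ satisfies $g^T=\ol g=g^{-1}$.
So $g\in O_k(\C)$.
Finally, $g^2Sg^2=\ol S$ gives $gSg=g^{-1}\ol Sg^{-1}=\ol{gSg}$, and $gSg=gU(gU)^*$.
\end{proof}

For the next three lemmas we fix $(a,B)$ and $U\in\C^{k\times n}$ with $B=U^TU$.
It is easier to work with formulas than with fragments.
Let $i,j,\ldots$ be variables that range over $[n]$.
An \emph{expression} is a formula built from
\[
\text{real constants},\qquad\text{the scalars }B_{ij},\qquad\text{the vectors }u_i
\]
by adding tensors of the same order, by taking tensor products (for scalars, ordinary products), and by forming \emph{weighted sums} $f\mapsto\sum_{i=1}^na_if$ over a variable.
A function of finitely many variables, with values in some $(\C^k)^{\otimes d}$, is \emph{expressible} if it is given by an expression.
Note that these rules provide neither complex constants nor conjugation, and that $a_i$ enters only together with its summation sign.

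\begin{lemma}\label{lem:expand}
The value of an expression without free variables is $t_X$ for some real combination $X$.
\end{lemma}
\begin{proof}
Give all summation variables different names, multiply out, and move the sums in each term to the front.
Each term is then a real multiple of a tensor \eqref{eq:tensor}.
The fragment has a vertex for each summation variable of the term and an edge for each factor $B_{ij}$, and $v_s$ is the variable in the $s$th factor of the form $u_i$.
\end{proof}

\begin{lemma}\label{lem:interpolate}
Let $f_1,\ldots,f_m$ be expressible scalar functions, and let $\Phi:\C^m\to\C$ be any map with $\Phi(\ol z)=\ol{\Phi(z)}$ for all $z$.
Then $\Phi(f_1,\ldots,f_m)$ is expressible.
\end{lemma}
\begin{proof}
The set $Z$ of values of $(f_1,\ldots,f_m)$ is finite, so some complex polynomial $q$ agrees with $\Phi$ on $Z\cup\ol Z$.
The polynomial $\frac12\big(q(z)+\ol{q(\ol z)}\big)$ has real coefficients and agrees with $\Phi$ on $Z$.
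A real polynomial in expressible scalar functions is expressible.
\end{proof}

In particular, conjugates and quotients of expressible scalar functions are expressible, where we put $z/0:=0$.
The following lemma is the heart of the proof.

\begin{lemma}\label{lem:conjugate}
If $(a,B)$ is twin free, $U$ has rank $k$ and $UU^*$ is real, then the functions $i\mapsto\ol{a_i}$ and $i\mapsto\ol{u_i}$ are expressible.
Moreover, unweighted sums $\sum_{i=1}^nf$ of expressible functions $f$ are expressible.
\end{lemma}
\begin{proof}
We begin with the vertex weights.
Let $\chi(i_1,\ldots,i_n)$ be $1$ if the matrix $(B_{i_s,i_t})_{s,t\in[n]}$ has pairwise distinct rows, and $0$ otherwise.
Having distinct rows is invariant under conjugation, so $\chi$ is expressible by Lemma \ref{lem:interpolate}.
Since the model is twin free, $\chi=1$ exactly when $(i_1,\ldots,i_n)$ is a permutation of $[n]$.
Therefore the expressible function
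\[
w(i):=\sum_{i_2,\ldots,i_n}a_{i_2}\cdots a_{i_n}\,\chi(i,i_2,\ldots,i_n)
\qquad\text{equals}\qquad (n-1)!\,\frac{a_1\cdots a_n}{a_i}.
\]
So $a_iw(i)$ is nonzero and independent of $i$, which gives $a_i=\big(\sum_ja_jw(j)\big)/\big(nw(i)\big)$.
By Lemma \ref{lem:interpolate}, the function $a_i$ is expressible, and then so are $\ol{a_i}$ and $1/a_i$.
The claim on unweighted sums follows from $\sum_if=\sum_ia_i\,(f/a_i)$.

We turn to the vectors.
The matrix $S:=UU^*$ is positive definite, and as it is real we also have $S=\ol UU^T$.
Hence
\[
U\ol B=UU^*\ol U=S\ol U\qquad\text{and}\qquad \ol UB=\ol UU^TU=SU.
\]
Using these identities alternately, we get $U(\ol BB)^m\ol B=S^{2m+1}\ol U$ for all $m\geq0$.
Choose a real polynomial $r$ with $r(\lambda^2)=1/\lambda$ for each eigenvalue $\lambda$ of $S$, which is possible because the eigenvalues are positive.
Then $r(S^2)S=I$, and so
\[
\ol U=UC,\qquad\text{where }C:=r(\ol BB)\,\ol B.
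\]
Now $\ol{B_{ij}}$ is expressible by Lemma \ref{lem:interpolate}, and the entries of a matrix product are unweighted sums.
Hence $C_{ji}$ is an expressible function of $j$ and $i$, and $\ol{u_i}=\sum_jC_{ji}u_j$ is expressible as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $k=\rk(U^TU)\leq\rk(U)\leq k$, Lemma \ref{lem:g} shows that $g$ exists.
Take any such $g$.
As $(gU)^TgU=B$, we may replace $U$ by $gU$, and so assume that $g=I$ and that $UU^*$ is real.
Put
\[
h:=\sum_{i=1}^na_i\ev_{u_i},\qquad h':=\sum_{i=1}^n\ol{a_i}\,\ev_{\ol{u_i}}.
\]
These models take conjugate values on each monomial, so (iii) says that $h=h'$.
The $u_i$ are distinct by twin freeness, the $a_i$ are nonzero, and evaluations at distinct points are linearly independent by interpolation.
Hence $h=h'$ is equivalent to (ii).
By Lemma \ref{lem:szegedy}, (iii) implies (i).

Finally, assume (i). Fix $d\geq0$ and consider the tensor
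\[
t:=\sum_{i=1}^n\big(a_i\,u_i^{\otimes d}-\ol{a_i}\,\ol{u_i}^{\otimes d}\big).
\]
It is expressible by Lemma \ref{lem:conjugate}, so $t=t_X$ for a real combination $X$, by Lemma \ref{lem:expand}.
Its entries are purely imaginary.
Thus, by \eqref{eq:glue} and Lemma \ref{lem:positive},
\[
-\sum_{c\in[k]^d}|t(c)|^2=(t,t)=p_{a,B}(X*X)=p_y(X*X)\geq0.
\]
So $t=0$.
Since $t(c)=(h-h')(x_{c_1}\cdots x_{c_d})$ and $d$ was arbitrary, $h=h'$, which is (iii).
\end{proof}

\end{document}
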